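\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Torsion over $\Q(G^\infty)$]{Torsion subgroups of rational elliptic curves over $\Q(G^\infty)$ for groups with abelian Sylow $2$-subgroups and groups of prime degree}
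\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniels, Derickx and Hatley attached an infinite extension $\Q(G^\infty)$ of $\Q$ to each transitive permutation group $G$. They asked which torsion subgroups rational elliptic curves acquire over it, and they answered this for $G=A_4$. We answer it for every $G$ with abelian Sylow $2$-subgroups and for every $G$ of prime degree. In particular, for every prime $p$ we list the torsion subgroups that occur over the compositum of all number fields of degree $p$, which was previously known for $p=2$ and $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem an elliptic curve has finitely many torsion points over a number field, and a long line of work asks which groups these points can form. We abbreviate
\[
[m]=\Z/m\Z,\qquad [m,n]=\Z/m\Z\oplus\Z/n\Z,
\]
and write $C_m$ for a cyclic Galois group. The model for all such results is the following.

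\begin{thm}[Mazur \cite{Maz}]\label{thm:mazur}
The groups $E(\Q)_\tor$, for elliptic curves $E/\Q$, are the $15$ groups $[m]$ with $m\le10$ or $m=12$, and $[2,2m]$ with $m\le4$.
\end{thm}

One may also keep $E$ over $\Q$ and pass to an infinite extension, such as the compositum $\Q(d^\infty)$ of all number fields of degree $d$.

\begin{thm}[Laska--Lorenz \cite{LL}, Fujita \cite{Fuj}]\label{thm:fujita}
The groups $E(\Q(2^\infty))_\tor$ are the $20$ groups $[m]$ with $m=1,3,5,7,9,15$; $[2,2m]$ with $m\le6$ or $m=8$; $[4,4m]$ with $m\le4$; and $[m,m]$ with $m=3,6,8$.
\end{thm}

Daniels, Lozano-Robledo, Najman and Sutherland \cite{DLNS} treated $\Q(3^\infty)$. Daniels \cite{Dan} treated an analogous field for the dihedral group of order $8$, and Chou \cite{Cho} treated the maximal abelian extension $\Q^{\rm ab}$. Daniels, Derickx and Hatley \cite{DDH} proposed a general setting for these problems.

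\begin{defn}[{\cite[Definition 1.3]{DDH}}]
Let $G$ be a finite transitive permutation group. Write $\cF=\cF(G)$ for the class of quotients of subdirect products of transitive subgroups of $G$. Its members are said to be of \emph{generalized $G$-type}. The field $\Q(G^\infty)$ is the compositum of all Galois number fields whose group lies in $\cF$.
\end{defn}

\begin{question}[{\cite[Question 1.6]{DDH}}]\label{q:main}
What is the set $\Phi(G)$ of groups $E(\Q(G^\infty))_\tor$, as $E$ runs over the elliptic curves over $\Q$?
\end{question}

The main theorem of \cite{DDH} lists the $26$ members of $\Phi(A_4)$. For other groups the method of that paper produces a list of modular curves, depending on $G$, whose rational points remain to be found. We settle this arithmetic problem simultaneously for all $G$ with abelian Sylow $2$-subgroups. This class contains $A_4$, $A_5$, $S_3$, all abelian groups, all groups of order not divisible by $8$, and all the groups $D_{p,q}$ of \cite[\S2.2]{DDH}.

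The answer is phrased in terms of some fixed subgroups of $\GL_2(\Z_\ell)$. We write their elements as $g=\mat abcd$ and put $\iota=\diag(1,-1)$. Below $s\ge r\ge0$ and $s\ge1$, and the superscript $1,0$ is omitted.
\begin{itemize}
\item $B_\ell^{s,r}$ is defined by $\ell^s\mid c$ and $\ell^r\mid b$. Its subgroup $B_\ell^{s,r}(m)$ is defined by $a^m\equiv1\pmod\ell$.
\item For $\ell=7,13$, the subgroup $B'_\ell\subset B_\ell$ consists of the $g$ for which $a/d$ is a cube modulo $\ell$.
\item $\Sigma^{s,r}\subset B_3^{s,r}$ is defined by $3^{-r}bd+3^{-s}ac\equiv0\pmod3$.
\item For $\Gamma\in\{\Sigma,B_3^{2,0},B_3^{1,1}\}$ and $k\in\{1,3,5\}$, the subgroup $\Gamma\ang k\subset\Gamma$ is defined by $a\equiv d(\det g)^k\pmod9$.
\item $R_\ell^{s,r}$ is generated by $\iota$ and the matrices $\mat{x}{\ell^ry}{-\ell^sy}{x}$ with $x\in\Z_\ell^\times$ and $y\in\Z_\ell$.
\item $\Theta\subset\GL_2(\Z_7)$ is the preimage of the subgroup $C_6\times S_3$ of $\GL_2(\F_7)$ generated by the scalars, $\diag(2,4)$ and $\mat0110$.
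\end{itemize}
For $\Gamma\subseteq\GL_2(\Z_\ell)$, let $T(\Gamma)$ be the sum of the finite $\Gamma$-stable subgroups of $(\Q_\ell/\Z_\ell)^2$ on which $\Gamma$ acts through a member of $\cF$. Each group above contains the scalar $1+\ell^2$, so for odd $\ell$ its $T(\Gamma)$ is killed by $\ell^2\exp(G)$. Finally, put
\[
(U,V)=\begin{cases}([2,2],[4,4])&\text{if }S_3\in\cF,\\(0,0)&\text{otherwise,}\end{cases}
\qquad
W=\begin{cases}[4,4]&\text{if }A_4\in\cF,\\ [2,2]&\text{if }C_3\in\cF,\ A_4\notin\cF,\\0&\text{otherwise.}\end{cases}
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|>{\raggedright\arraybackslash}p{9.2cm}|>{\raggedright\arraybackslash}p{4.6cm}|}\hline
Odd part & $2$-primary part\\\hline\hline
$0$ & $U$, $W$, $[2,2]$, $[2,4]$, $[2,8]$, $[2,16]$, $[4,4]$, $[4,8]$, $[4,16]$, $[8,8]$\\\hline
$T(B_3)$ & $U$, $W$, $[2,2]$, $[2,4]$, $[4,4]$\\\hline
$T(B_7)$ & $U$, $V$, $W$\\\hline
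$T(\Sigma)$ & $U$, $W$\\\hline
$T(\Gamma)$ for $\Gamma=B_3^{2,0}$, $B_3^{1,1}$, $B_5$, $B_5(2)$, $R_3$ & $U$, $[2,2]$\\\hline
$T(R_7)$ & $[2,2]$\\\hline
$T(B_3)\oplus T(\Gamma)$ for $\Gamma=B_5$, $B_5(2)$, $B_7$ & $U$\\\hline
$T(\Gamma)$ for $\Gamma$ one of\newline
$\Sigma^{2,0}$, $\Sigma^{1,1}$, $\Sigma\ang k$, $B_3^{2,0}\ang k$, $B_3^{1,1}\ang k$ $(k=1,3,5)$,\newline
$B_5^{2,0}$, $B_5^{2,0}(2)$, $B_5^{1,1}$, $B_5^{1,1}(2)$, $B_7(2)$, $B_7'$, $\Theta$, $B_{11}$,\newline
$B_{13}$, $B_{13}(4)$, $B_{13}(6)$, $B'_{13}$, $B_{17}$, $B_{17}(8)$, $B_{37}$, $B_{37}(12)$,\newline
$R_3^{2,1}$, $R_3^{3,0}$, $R_{11}$, $R_{19}$, $R_{43}$, $R_{67}$, $R_{163}$ & $U$\\\hline
\end{tabular}
\medskip
\caption{The torsion structures when $C_2\in\cF$.}\label{tab:main}
\end{table}

For $N\ge1$, let $\Phi_N$ be the union of the entries of Table \ref{tab:cyclic} that lie in the rows with $n\mid N$ and in the column given by the parity of $N$.

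\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|}\hline
$n$ & $N$ even & $N$ odd\\\hline\hline
$1$ & the groups of Theorem \ref{thm:fujita} & the groups of Theorem \ref{thm:mazur}\\
$3$ & $[13],[21],[2,14],[2,18],[3,9]$ & $[13],[14],[18],[21],[2,14]$\\
$4$ & $[13],[5,5]$ & \\
$5$ & $[11],[25]$ & $[11],[25]$\\
$8$ & $[17]$ & \\
$9$ & $[19],[27]$ & $[19],[27]$\\
$12$ & $[37]$ & \\
$21$ & $[43]$ & $[43]$\\
$33$ & $[67]$ & $[67]$\\
$81$ & $[163]$ & $[163]$\\\hline
\end{tabular}
\medskip
\caption{The sets $\Phi_N$.}\label{tab:cyclic}
\end{table}

\begin{thm}\label{thm:main}
Let $G$ be a transitive permutation group with abelian Sylow $2$-subgroups.
\begin{enumerate}
\item If $C_2\in\cF$, then $\Phi(G)$ consists exactly of the direct sums of an odd part and a $2$-primary part taken from the same row of Table \ref{tab:main}.
\item If $C_2\notin\cF$, then $\Phi(G)=\Phi_N$, where $N$ is the largest order of a cyclic group in $\cF$. This part needs no hypothesis on the Sylow subgroups.
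\end{enumerate}
\end{thm}

Finding $T(\Gamma)$ for a given $G$ is a question about finite groups only. When the Sylow $\ell$-subgroups of $G$ are abelian, Propositions \ref{prop:theta} and \ref{prop:formula} give it in closed form. For $G=A_4$ the result is $\Phi_6\cup\{[4,28]\}$, the list of \cite[Theorem 1.7]{DDH}. Groups of prime degree reduce to Theorem \ref{thm:main}, whatever their Sylow $2$-subgroups.

\begin{thm}\label{thm:prime}
Let $G$ be transitive of prime degree $p\ge5$, and let $N$ be the order of the normalizer in $G$ of a Sylow $p$-subgroup. Then $\Phi(G)=\Phi_N$, unless $N=p(p-1)$ and $p$ appears below. In that case $\Phi(G)$ is obtained from $\Phi_N$ by replacing the groups of order divisible by $p$ with
\[
\begin{cases}
[5,5],\ [5,15],\ [5,25],\ [10,10],\ [25,25]&\text{if }p=5,\\
[7,7],\ [7,21],\ [14,14],\ [14,98]&\text{if }p=7,\\
[11,11],\ [11,121]&\text{if }p=11,\\
[p,p]&\text{if }p=13,17,37,\\
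[p,p^2]&\text{if }p=19,43,67,163.
\end{cases}
\]
Moreover, $E(\Q(p^\infty))_\tor=E(\Q(S_p^\infty))_\tor$ for every $E/\Q$.
\end{thm}

\begin{cor}
Exactly $24$ groups occur over the compositum of all quintic fields:
\[
E(\Q(5^\infty))_\tor\simeq
\begin{cases}
[m]&\text{with }m=1,3,7,9,11,13,\text{ or}\\
[2,2m]&\text{with }m=1,2,3,4,6,8,\text{ or}\\
[4,4m]&\text{with }m=1,2,3,4,\text{ or}\\
[5,5m]&\text{with }m=1,3,5,\text{ or}\\
[m,m]&\text{with }m=3,6,8,10,25.
\end{cases}
\]
\end{cor}

We do not answer Question \ref{q:main} for every $G$. By Remark \ref{rem:serre}, doing so would decide Serre's uniformity question at infinitely many primes.

The proofs use \cite{Cho}, \cite{DLNS}, and the classification of $\ell$-adic Galois images of curves with an isogeny, completed by Rouse, Sutherland and Zureick-Brown \cite{RSZB}. Several of the individual exclusions in Section \ref{sec:combine} overlap with work of Gonz\'alez-Jim\'enez, Najman and Tornero \cite{GNT}, Morrow \cite{Mor}, Chiloyan \cite{Chi} and Rakvi \cite{Rak}, and we give direct proofs of the ones we need. The groups in the last column of Table \ref{tab:cyclic} already appear in McWhorter's study of Galois fields of odd degree \cite{McW}.

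\section{Groups of generalized $G$-type}\label{sec:groups}

Throughout, $F=\Q(G^\infty)$. The class $\cF$ is closed under quotients and subdirect products \cite[Lemma 2.2]{DDH}. Hence a Galois number field lies in $F$ exactly when its group lies in $\cF$, and a subdirect product lies in $\cF$ exactly when all its factors do. If $G$ has abelian Sylow $\ell$-subgroups, then so does every member of $\cF$.

The second half of the next proof is a special case of an argument of Bryant, Bryce and Hartley \cite{BBH}.

\begin{lemma}\label{lem:central}
Let $A$ and $Z$ be subgroups of a finite group, with $Z$ central and $Z\in\cF$. Then $A\in\cF$ if and only if $ZA\in\cF$.
\end{lemma}
\begin{proof}
The group $ZA$ is a quotient of $Z\times A$. Conversely, $(z_1,z_2,g)\mapsto(z_1g,z_2g,z_1z_2g)$ embeds $Z\times Z\times A$ as a subdirect product of three copies of $ZA$.
\end{proof}

Let $\Gamma_\ell(E)\subseteq\GL_2(\Z_\ell)$ be the group generated by $-1$ and the $\ell$-adic Galois image of $E$, taken up to conjugacy. By Lemma \ref{lem:central},
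\begin{equation}\label{eq:T}
E(F)[\ell^\infty]\simeq T(\Gamma_\ell(E))\qquad\text{if }C_2\in\cF.
\end{equation}

\begin{lemma}\label{lem:prime}
Let $G$ be transitive of prime degree $p$, and let $G_0$ be the normalizer of a Sylow $p$-subgroup $P$. Then $E(\Q(G^\infty))_\tor=E(\Q(G_0^\infty))_\tor$ for every $E/\Q$.
\end{lemma}
\begin{proof}
Let $H$ be a transitive subgroup of $G$, conjugated so as to contain $P$. By Burnside's theorem on groups of prime degree, either $H\subseteq G_0$, and we put $S=1$, or $H$ has a nonabelian simple normal subgroup $S\supseteq P$. In both cases $H=S(H\cap G_0)$, by the Frattini argument in the second. So $H/S\in\cF(G_0)$.

Let $D$ be a subdirect product of such groups $H_i$, and put $D_1=D\cap\prod S_i$. Then $D/D_1\in\cF(G_0)$. The projection of $D_1$ to $H_i$ is normal, so it is $1$ or $S_i$. Thus $D_1$ is a direct product of nonabelian simple groups. It follows that a member of $\cF(G)$ with no nonabelian simple subgroup lies in $\cF(G_0)$.

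This applies to the Galois group of $\Q(M)$ for any finite Galois-stable $M\subset E(F)[\ell^\infty]$. Indeed, that group maps to $\GL_2(\F_\ell)$ with kernel an $\ell$-group, and $\GL_2(\F_\ell)$ has no nonabelian simple subgroup. The reverse inclusion is clear.
\end{proof}

\section{Isogenies, Galois images and growth of torsion}\label{sec:known}

This section records the results that we quote. An $n$-isogeny is a cyclic isogeny of degree $n$ defined over $\Q$. Labels and Mordell--Weil groups of individual curves are taken from \cite{Cre}.

\begin{thm}[Mazur, Kenku; see {\cite[\S9]{LR}}]\label{thm:isog}
If $E/\Q$ has an $n$-isogeny, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. If $n\in\{14,19,27,43,67,163\}$, then $E$ has CM. If $E$ has no CM and $n=11,15,17,21$ or $37$, then $E$ is isogenous to a curve whose $j$-invariant is, respectively,
\[
-11^2,\qquad -25/2,\qquad -17^2\cdot101^3/2,\qquad 3375/2,\qquad -7\cdot11^3.
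\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Cho}}]\label{thm:chou}
The groups $E(\Q^{\rm ab})_\tor$ of even order are $[2,2m]$ with $m\le9$, $[4,4m]$ with $m\le4$, $[6,6]$ and $[8,8]$.
\end{thm}

\begin{thm}[{\cite{DLNS}}]\label{thm:dlns}
We have $\Q(S_3^\infty)=\Q(3^\infty)$. The group $E(\Q(3^\infty))$ never contains $[4,36]$. It contains $[4,28]$ exactly when $E$ has $j$-invariant $351/4$ or is $7$-isogenous to such a curve.
\end{thm}

Put $j_0=3^3\cdot5\cdot7^5/2^7$.

\begin{thm}[{\cite{Zyw,Gre,GRSS,SZ}, \cite[Theorem 1.1.6, Corollary 1.3.1, Table 1]{RSZB}}]\label{thm:images}
Let $E/\Q$ be a curve without CM that has an $\ell$-isogeny, where $\ell$ is an odd prime.
\begin{enumerate}
\item If $\ell=3$, then $\Gamma_3(E)$ is one of $B_3$, $\Sigma$, $B_3^{2,0}$, $B_3^{1,1}$, $\Sigma^{2,0}$, $\Sigma^{1,1}$, or one of the groups $\Gamma\ang k$.
\item If $\ell=5$, then $\Gamma_5(E)$ is $B_5$, $B_5^{2,0}$ or $B_5^{1,1}$, or the subgroup of one of these given by $a^2\equiv1$ or by $d^2\equiv1\pmod5$.
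\item If $\ell=7$ or $13$, then $\Gamma_\ell(E)$ is $B_\ell$, $B_\ell'$, or the subgroup of $B_\ell$ given by $a^m\equiv1$ or by $d^m\equiv1\pmod\ell$, where $(\ell,m)=(7,2),(13,4),(13,6)$.
\item For each of $\ell=11,17,37$ exactly two groups occur. They lie in $B_\ell$ and contain every $g\in B_\ell$ with $a\equiv d\equiv1\pmod\ell$. On them the character $a/d\bmod\ell$ is surjective, and $a\bmod\ell$ has orders $10$ and $10$, $8$ and $16$, and $12$ and $36$, respectively.
\end{enumerate}
The modular curves of the groups in \textup{(1)--(3)} are isomorphic to $\PP^1_\Q$. Also, if $j(E)=j_0$ then $\Gamma_7(E)=\Theta$.
\end{thm}

Part (1) lists the fourteen classes of \cite[Corollary 1.3.1]{RSZB} in a basis of eigenvectors of complex conjugation. Here $B_3^{1,1}\ang1$ and $B_3^{1,1}\ang5$ are conjugate. Isogenies act on the list as follows. A suitable $3$-isogeny changes the superscript $1,1$ to $2,0$ and preserves the other conditions. When $r=0$, the $3^s$-isogeny interchanges $a$ and $d$, so it interchanges $\Gamma\ang1$ and $\Gamma\ang5$ and fixes the other groups.

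The groups $\Sigma$, $\Sigma^{2,0}$ and $\Sigma\ang5$ are $9C^0$-$9a$, $27A^0$-$27a$ and $9J^0$-$9a$ in \cite[Table 1]{SZ}. That table and \cite[Table 2]{LR} give the following maps, where $\phi_q(w)=w(w+q)^2/(w+q-1)$:
\begin{equation}\label{eq:maps}
\begin{aligned}
X_0(3)&:\ j=(t+27)(t+3)^3/t, & X_0(9)&:\ t=(h+3)^3-27,\\
X_0(6)&:\ t=\phi_9(w), & X_0(18)&:\ h=\phi_3(w),\\
X_\Sigma&:\ t=u^3, & X_{\Sigma^{2,0}}&:\ h=y^3,\\
X_{\Sigma\ang5}&:\ u=(x^3-3x+1)/(x^2-x).
\end{aligned}
\end{equation}

\section{The $\ell$-primary components of $E(\Q(G^\infty))_\tor$}\label{sec:primary}

In Sections \ref{sec:primary}--\ref{sec:realize}, $G$ has abelian Sylow $2$-subgroups and $C_2\in\cF$.

\subsection{Odd primes without an isogeny}

\begin{prop}\label{prop:irred}
Let $\ell$ be odd and suppose that $E/\Q$ has no $\ell$-isogeny. If $E(F)[\ell]\ne0$, then $\ell=7$ and $j(E)=j_0$.
\end{prop}
\begin{proof}
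Here $E[\ell]\subset E(F)$, so the mod $\ell$ image $H$ is irreducible and has abelian Sylow $2$-subgroups. It cannot contain $\operatorname{SL}_2(\F_\ell)$, so its order is prime to $\ell$ \cite[\S2.4]{Ser}. An abelian $2$-subgroup is diagonalizable over $\overline\F_\ell$, so the projective image $\overline H$ has cyclic Sylow $2$-subgroups. Also $\overline H$ is not cyclic, since otherwise $H$ would be abelian and would preserve the eigenlines of complex conjugation. By Dickson's classification, $\overline H$ is dihedral of order $2m$, where $m\ge3$ is odd and divides $\ell\pm1$.

The determinant modulo squares is therefore the unique quadratic character of $\overline H$. It is nontrivial on every involution, including complex conjugation, so $\ell\equiv3\pmod4$. It is ramified at $\ell$, so the image in $\overline H$ of inertia at $\ell$ contains a reflection. This image is cyclic by tameness, and hence has order $2$.

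On the other hand, for $\ell\ge5$ it has order at least $(\ell-1)/4$. Indeed, a quadratic twist of $E$ becomes semistable over an extension of $\Q_\ell$ with ramification index $e\le4$. Since there is no wild ramification, inertia over that extension has projective image of order $(\ell\pm1)/\gcd(e,\ell\pm1)$ by \cite[\S\S1.10--1.12]{Ser}. Thus $\ell\le7$, which forces $\ell=7$ and $m=3$.

Elements of projective order $3$ are diagonalizable over $\F_7$. So are those of projective order $2$, since they have trace $0$ and $-\det$ is a square. Hence $E$ has a $7$-isogeny modulo almost every prime, but not over $\Q$. By Sutherland's theorem \cite[Theorem 2]{Sut}, this happens only for $j(E)=j_0$.
\end{proof}

All semidirect products below are formed with a faithful action.

\begin{prop}\label{prop:theta}
We have $T(\Theta)=0$ unless $C_3,S_3\in\cF$. Suppose that $C_3,S_3\in\cF$ and that $G$ has abelian Sylow $7$-subgroups. Then $T(\Theta)=[49,49]$ if $\cF$ contains $C_7$, $C_7\rtimes C_2$ and $\F_7^2\rtimes S_3$, and $T(\Theta)=[7,7]$ otherwise.
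\end{prop}
\begin{proof}
The stable subgroups are the $[7^k,7^k]$. Modulo $7$ the group is $C_6\times S_3$. Under $S_3$, the module $M_2(\F_7)$ is the sum of the three irreducible representations. So modulo $49$ the group is a subdirect product of $C_6\times S_3$ and the three groups named. Modulo $343$ its Sylow $7$-subgroup is not abelian.
\end{proof}

\subsection{Odd primes with an isogeny}

Let $\Gamma\ne\Theta$ be an $\ell$-adic group in Table \ref{tab:main}, with superscript $s,r$. Let $e$ be the order of the character $a/d\bmod\ell$ on $\Gamma$. Let $\alpha$ and $\delta$ be the largest integers such that
\[
C_{\ell^\alpha}\in\cF,\qquad C_{\ell^\delta}\rtimes C_e\in\cF,
\]
with $\delta=0$ if there is no positive such integer. Put $\delta'=\delta+1$ if $\delta\ge1$ and $\Gamma$ is $\Sigma$, $\Sigma\ang k$ or $R_3$, and put $\delta'=\delta$ otherwise. Put $\epsilon=\kappa_1=\kappa_2=1$ and $\nu=s+r$, with the following changes:
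\begin{itemize}
\item $\nu=s+r+1$ for the groups $\Sigma^{s,r}$ and $\Sigma\ang k$;
\item $\kappa_2=2$ for the groups $\Gamma\ang1$, $\epsilon=2$ for the groups $\Gamma\ang3$, and $\kappa_1=2$ for the groups $\Gamma\ang5$;
\item $\epsilon=\nu=\infty$ for the groups $R_\ell^{s,r}$.
\end{itemize}

\begin{prop}\label{prop:formula}\
\begin{enumerate}
\item Suppose that $C_{\ell-1}\notin\cF$. If $\Gamma=B_\ell^{s,r}(m)$ with $C_m\in\cF$, then $T(\Gamma)=[\ell^{\min(s,\alpha+1)}]$. Otherwise $T(\Gamma)=0$.
\item Suppose that $C_{\ell-1}\in\cF$ and that $G$ has abelian Sylow $\ell$-subgroups. Then $T(\Gamma)=[\ell^{i_1}]\oplus[\ell^{i_2}]$, where
\[
i_1=\min(s+\delta',\,s+\epsilon,\,\nu,\,\alpha+\kappa_1),\qquad
i_2=\min(r+\delta',\,r+\epsilon,\,\nu,\,\alpha+\kappa_2).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Since $\iota\in\Gamma$, every finite stable subgroup has the form
\[
M=M(i_1,i_2)=\ell^{-i_1}\Z_\ell/\Z_\ell\oplus\ell^{-i_2}\Z_\ell/\Z_\ell .
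\]
Such a subgroup is stable exactly when $-r\le i_1-i_2\le s$.

(1) If $M$ is not cyclic, the determinant maps the image of $\Gamma$ in $\operatorname{Aut}M$ onto $C_{\ell-1}$. If $M$ is cyclic and nonzero, $\Gamma$ acts on it through $a$ or $d$. Modulo $\ell$ these characters are surjective, except for $a$ on $B_\ell^{s,r}(m)$. That group acts on $M(i,0)$, for $1\le i\le s$, through a cyclic group of order $m\ell^{i-1}$.

(2) Write $\Gamma=P\rtimes H$. Here $P$ is the pro-$\ell$ subgroup on which $a\equiv d\equiv1\pmod\ell$, and $H$ is diagonal of exponent dividing $\ell-1$. As $\ell$ is odd, $P=P^+P^-$, where $P^+$ and $P^-$ are the sets of elements fixed and inverted by $\iota$. So $P^+$ consists of the diagonal elements, and $P^-$ of those with $a=d$ and determinant $1$. The definitions of the groups show that $\kappa_1,\kappa_2,\epsilon$ are the least valuations of $a-1$, $d-1$, $a-d$ on $P^+$. They also show that $r,s,\nu$ are the least valuations of $b$, $c$, $bc'-b'c$ for $g,g'\in P^-$.

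For $f=\diag(a,d)\in P^+$ and $g,g'\in P^-$ we have
\[
fg-gf=(a-d)\mat0b{-c}0,\qquad gg'-g'g=(bc'-b'c)\iota .
\]
Thus the image $\overline P$ of $P$ in $\operatorname{Aut}M$ is abelian exactly when
\[
i_1\le\min(s+\epsilon,\nu),\qquad i_2\le\min(r+\epsilon,\nu).
\]
This is necessary for $M\subseteq T(\Gamma)$, so assume it. Then $\overline P=\overline P{}^+\times\overline P{}^-$. The group $H$ acts trivially on the first factor and through the characters $(a/d)^{\pm1}$ on the second. This is clear if $e=2$, and if $e>2$ then $\overline P{}^-$ is generated by upper and lower unipotent matrices. Split the eigenspaces into cyclic factors. The image of $\Gamma$ is then a subdirect product of the image of $H$, the cyclic factors of $\overline P{}^+$, and the groups $C\rtimes C_e$ for the cyclic factors $C$ of $\overline P{}^-$. So it lies in $\cF$ exactly when $\ell^\alpha$ kills $\overline P{}^+$ and $\ell^\delta$ kills $\overline P{}^-$.

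The first condition says that $i_1\le\alpha+\kappa_1$ and $i_2\le\alpha+\kappa_2$. For the second, an element $g=\mat xbcx\in P^-$ acts trivially on $M$ exactly when $g-g^{-1}$ kills $M$, that is, when $\ell^{i_1}\mid c$ and $\ell^{i_2}\mid b$. Passing from $g$ to $g^\ell$ multiplies $b$ and $c$ by
\[
\lambda=\sum_{k\text{ odd}}\binom\ell k x^{\ell-k}(bc)^{(k-1)/2}.
\]
This is divisible by $\ell$, and exactly once unless $\ell=3$ and $v_3(bc)=1$. That exception concerns only $B_3$, $\Sigma$, $\Sigma\ang k$ and $R_3$. For $B_3$ it does not affect the least valuations, which are attained by unipotent elements. For the other groups, an element of $P^-$ has either $3\mid b$ and $9\mid c$, or $bc\equiv-3\pmod9$. In the latter case $\lambda=3+4bc\equiv0\pmod9$. So all cubes have $9\mid b$ and $27\mid c$, and the element with $(b,c)=(3,-9)$ shows that these bounds are attained. In every case, then, the second condition says that $i_1\le s+\delta'$ and $i_2\le r+\delta'$.

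Finally, the subgroup given by the two minima is stable. The differences of corresponding terms lie between $-r$ and $s$, except when $r=0$ and $\kappa_2=2$. In that case $i_2\le1\le i_1$, so the lower bound on $i_1-i_2$ still holds.
\end{proof}

The groups of Theorem \ref{thm:images} that are absent from Table \ref{tab:main} give nothing new.

\begin{lemma}\label{lem:reduce}
Let $\Gamma\ne B'_\ell$ be a group from Theorem \ref{thm:images}\textup{(2)--(4)} with $r=0$, and let $m$ be the order of $a\bmod\ell$ on it. Then $T(\Gamma)=T(B_\ell^{s,0}(m))$, where $B_\ell^{s,0}(\ell-1)=B_\ell^{s,0}$.
\end{lemma}
\begin{proof}
Adjoining the scalars of order dividing $\ell-1$ turns both groups into $B_\ell^{s,0}$. So if $C_{\ell-1}\in\cF$, Lemma \ref{lem:central} applies. Otherwise only the subgroups $M(i,0)$ can contribute, and both groups have the same image on each of these.
\end{proof}

\subsection{The prime $2$}

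Suppose that $E$ has no rational point of order $2$, and let $\Delta$ be its discriminant. We say that $E$ has \emph{type $W$} if $\Delta$ is a square. It has \emph{type $V$} if its mod $2$ image is $S_3$ and the kernel of reduction from the mod $4$ image to the mod $2$ image lies in $\{\pm1\}$. Otherwise it has \emph{type $U$}. The type does not depend on $G$, and it is unchanged by quadratic twists and isogenies of odd degree.

\begin{prop}\label{prop:two}\
\begin{enumerate}
\item If $E$ has type $U$, $V$ or $W$, then $E(F)[2^\infty]$ is $U$, $V$ or $W$, respectively.
\item If $E$ has type $V$, then $-\Delta$ is a square, and $4\mid a_p(E)$ for all primes $p\equiv3\pmod4$ of good reduction.
\item If $E$ has a rational point of order $2$, then $E(F)[2^\infty]$ is defined over $\Q^{\rm ab}$ and is one of the eight groups written out in the first row of Table \ref{tab:main}. It lies in $[4,4]$ if $E$ has a $3$-isogeny. It equals $[2,2]$ if $E$ has a $5$-, $7$- or $9$-isogeny, or two $3$-isogenies.
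\end{enumerate}
\end{prop}
\begin{proof}
In (1) and (2) the stable subgroups of $E[2^\infty]$ are the $E[2^k]$. Let $H_k$ be $\Gamma_2(E)$ modulo $2^k$, and let $K_k$ be the kernel of $H_k\to H_1$.

Suppose that $H_1=C_3$. Complex conjugation is then trivial modulo $2$, so it equals $1-2A$ with $A$ an idempotent of rank one. Let $1-2A'$ be its conjugate by an element of order $3$. That element preserves no pair of lines in $\F_2^2$, so $A$ and $A'$ do not commute modulo $2$. Hence $K_3$ is not abelian and $H_3\notin\cF$. It also follows that $C_3$ acts nontrivially on $K_2\subseteq M_2(\F_2)$. So $H_2$ is the product of $A_4$ and an elementary abelian $2$-group, and we obtain $W$.

Suppose that $H_1=S_3$ and $H_k\in\cF$. The Sylow $2$-subgroups of $H_k$ are abelian, contain $K_k$, and generate $H_k$. So $K_k$ is central, and it is scalar because $H_1$ spans $M_2(\F_2)$. Scalars have determinant $1$ modulo $8$, and $(\Z/8\Z)^\times$ is not a quotient of $S_3$. Thus $k\le2$, and $k=2$ requires type $V$.

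In type $V$ the determinant modulo $4$ is the sign character of $S_3$, so $-\Delta$ is a square. Complex conjugation lifts a transposition to an involution, so $H_2\simeq C_2\times S_3$. This proves (1). The elements of $H_2$ of determinant $-1$ are involutions, so they have trace $0$ by the Cayley--Hamilton theorem. This proves (2).

In (3), $E[2]\subset E(F)$ and $\Gamma_2(E)$ is a pro-$2$ group, so its quotients in $\cF$ are abelian. Kernels of cyclic isogenies are also defined over $\Q^{\rm ab}$. Now apply Theorem \ref{thm:chou}.
\end{proof}

\section{Determining which components occur together}\label{sec:combine}

We show that $E(F)_\tor$ always appears in Table \ref{tab:main}. By \eqref{eq:T} and Proposition \ref{prop:irred}, its odd part is the sum of the groups $T(\Gamma_\ell(E))$ over the odd $\ell$ for which $E$ has an $\ell$-isogeny, together with $T(\Theta)$ if $j(E)=j_0$. If there are no such terms, Proposition \ref{prop:two} puts us in the first row. Note that $V$ equals either $U$ or $[4,4]$, which is why it is not listed in the first two rows.

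\subsection{Curves with complex multiplication}\label{sec:CM}

Let $E$ have CM by the order $\cO$ of discriminant $D$ in the field $K$, and let $\ell$ be odd. Then $E$ has an $\ell$-isogeny exactly when $\ell\mid D$ \cite[Propositions 1.14 and 1.16]{Zyw}. Assume this. Then $\ell\in\{3,7,11,19,43,67,163\}$ and $D=-\ell$, or else $D=-12,-27,-28$.

The Tate module is free of rank one over the local ring $\cO_\ell=\cO\otimes\Z_\ell$, and we choose an eigenvector of complex conjugation as generator. Then $\Gamma_\ell(E)=A\rtimes\ang\iota$, where $A\subseteq\cO_\ell^\times$ is generated by $-1$ and the image of $\operatorname{Gal}(\overline K/K)$. The theory of complex multiplication gives $\cO^\times A=\cO_\ell^\times$ \cite[Theorem 1.4]{BC}. So $\Gamma_\ell(E)=R_3^{3,0}$ if $D=-27$, and $\Gamma_\ell(E)=R_\ell$ if $D\ne-3,-27$.

Let $D=-3$, so that $E$ is $y^2=x^3+k$. The group $\cO_3^\times/A$ is a quotient of $\mu_3$, on which $\iota$ acts by inversion. Hence $A\supseteq\Z_3^\times$. If $4k$ is a cube, then $E$ has two $3$-isogenies. So $A$ lies in the index $3$ subgroup $(\Z_3+3\cO_3)^\times$, and $\Gamma_3(E)=R_3^{2,1}$. Otherwise $\Gamma_3(E)$ has the same stable subgroups as $R_3$. In the notation of the proof of Proposition \ref{prop:formula}, both groups have abelian $P$, the same $P^+$, the same cubes in $P^-$, and an element of $P^-$ with $b$ a unit. That proof then gives $T(\Gamma_3(E))=T(R_3)$, with no hypothesis on the Sylow $3$-subgroups of $G$.

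A rational point of order $2$ exists exactly when $D=-7,-28,-12$, or when $D=-3$ and $k$ is a cube. In the other cases the values of $j$ show that $-\ell\Delta$ is a square, so the type is $U$. For $D=-7,-28$ the $2$-primary part is $[2,2]$ by Proposition \ref{prop:two}(3).

In the two remaining cases $E$ is a quadratic twist of $y^2=x(x^2+a_2x+a_4)$, with $(a_2,a_4)=(-3,3)$ or $(6,-3)$. If $E(\Q^{\rm ab})$ had a point of order $4$, it would contain all halves of $(0,0)$, and so $\sqrt{a_2+2\sqrt{a_4}}\in\Q^{\rm ab}$. This number is a root of $X^4+6X^2-3$ or of $X^4-12X^2+48$. Both polynomials are Eisenstein at $3$, and $\Q_3$ has no totally ramified abelian quartic extension. So the $2$-primary part is again $[2,2]$.

Thus the CM curves with an odd isogeny give exactly the entries of Table \ref{tab:main} that involve a group $R_\ell^{s,r}$.

\subsection{Curves without complex multiplication}\label{sec:nonCM}

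From now on $E$ has no CM, and $\Delta\equiv j-1728$ modulo squares. We begin with four Diophantine lemmas.

\begin{lemma}\label{lem:disc}
If $E$ has a $5$-, $9$- or $13$-isogeny, then neither $\Delta$ nor $-\Delta$ is a square.
\end{lemma}
\begin{proof}
In the standard coordinates on $X_0(5)$, $X_0(9)$ and $X_0(13)$, the function $j-1728$ is a square times
\[
f(x)=x(x^2+22x+125),\qquad x^3-27,\qquad x(x^2+6x+13),
\]
respectively. The six elliptic curves $\pm y^2=f(x)$, of conductors $20,80,36,144,52,208$, have two rational points each, and these points lie over cusps.
\end{proof}

\begin{lemma}\label{lem:square}
Let $m\in\{0,8\}$ and $g_m(x)=x^3-mx^2+(m-3)x+1$. If $x\in\Q\setminus\{0,1\}$, then $x(x-1)g_m(x)$ is not a square.
\end{lemma}
\begin{proof}
Let $C$ be the genus $2$ curve $y^2=f(x)=x(x-1)g_m(x)$, and let $J$ be its Jacobian. Put $q=3$ if $m=0$ and $q=7$ if $m=8$. The cubic $g_m$ has discriminant $q^4$, and $g_m(0)=1$, $g_m(1)=-1$. It defines the field $K=\Q(\zeta_9)^+$ or $\Q(\zeta_7)^+$, which has narrow class number one and in which $q$ is totally ramified.

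Let $L=\Q[\theta]/(f(\theta))=\Q\times\Q\times K$. The descent map $x-\theta$ embeds $J(\Q)/2J(\Q)$ in the classes of $L^\times/L^{\times2}$ with square norm \cite{Sch}. These classes have even valuation at each prime where $f'(\theta)$ is a unit. Indeed, at such a prime a point of $C$ over any local extension has $v(f(x))=5v(x-\theta)$ if $v(x-\theta)<0$, and $v(f(x))=v(x-\theta)$ if $v(x-\theta)>0$. The only other prime is the prime of $K$ above $q$, where the norm condition makes the valuation even.

Such classes are determined by their signs. Hence $J(\Q)/2J(\Q)$ injects into $J(\mathbb R)/2J(\mathbb R)$, which has order $4$. As $J(\Q)[2]$ already has order $4$, the group $J(\Q)$ is finite. So $C(\Q)$ injects into $C(\F_p)$ for every odd prime $p\ne q$.

The function $g_m(x)/(x^2-x)$ is invariant under $x\mapsto1/(1-x)$, which has order $3$ and no rational fixed point. A counterexample would therefore give six rational points in addition to the three rational Weierstrass points. But $\#C(\F_7)=7$ for $m=0$, and $\#C(\F_3)\le8$ for $m=8$.
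\end{proof}

\begin{lemma}\label{lem:cube}
Let $q\in\{3,9\}$ and $w\in\Q$. If $\phi_q(w)$ is a nonzero cube, then $q=9$ and $\phi_9(w)=\pm27$.
\end{lemma}
\begin{proof}
The product of $\phi_q(w)$ and $(w+q)(w+q-1)/w$ is a cube. So $(w+q)(w+q-1)=z^3w$ for some $z\in\Q^\times$. The discriminant $(z^3+1)^2-4qz^3$ of this quadratic in $w$ is a square. If $z\ne-1$, then $x=-qz/(z+1)^2$ is nonzero and satisfies
\[
4x^3+(3x+q)^2=\frac{q^2\bigl((z^3+1)^2-4qz^3\bigr)}{(z+1)^6}.
\]
So $x$ is the abscissa of a rational point on $y^2+3xy+qy=x^3$. These are the curves \texttt{162c1} and \texttt{54a1}, whose Mordell--Weil groups are generated by the point $(0,0)$ of order $3$, a contradiction. Hence $z=-1$ and $4q$ is a square. This gives $q=9$ and $w\in\{-6,-12\}$.
\end{proof}

\begin{lemma}\label{lem:frob}
Suppose that $\Gamma_7(E)=B_7'$, or that $\Gamma_3(E)$ is one of the groups $\Gamma\ang3$. Then $\Delta$ is not a square. In the second case $v_2(j)\ge0$.
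\end{lemma}
\begin{proof}
Put $(\ell,q)=(7,7)$ or $(3,9)$, respectively. An element whose determinant is a nonsquare modulo $\ell$ has $a\equiv-d\pmod q$, so its trace is divisible by $q$. This applies to Frobenius elements at $p=5$, and in the second case also at $p=2$. Potentially multiplicative reduction would give trace $\pm(1+p)$, so $v_p(j)\ge0$.

Thus $E$ has good reduction over $\Q_5(5^{1/12})$. The trace of Frobenius there is divisible by $q$ and is at most $4$ in absolute value, so it is $0$. The reduction has $6$ points over $\F_5$. So Frobenius acts on the points of order $2$ as a transposition, and $\Delta$ is not a square.
\end{proof}

\subsubsection{The case when $j=j_0$, or $E$ has an isogeny of degree $11$, $15$, $17$, $21$ or $37$}\label{sec:sporadic}

A curve with $j=j_0$ has no isogenies; see the curve with LMFDB label \texttt{2450.i1} \cite{Cre}. In the other cases, Theorem \ref{thm:isog} shows that all isogenies in the class have degree dividing the stated one.

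All these curves have type $U$. It suffices to check this for $j_0$ and the five $j$-invariants in Theorem \ref{thm:isog}. For $j_0$ and the degrees $15,17,21$, the valuation $v_2(j-1728)$ is odd. For degree $37$ we have $j-1728=-5\cdot47^2$. For degree $11$ we have $j-1728=-43^2$, so the type is not $W$. A curve of conductor $121$ with this $j$-invariant is ordinary at $3$, since $3\nmid j$. So $0<|a_3|\le3$, and Proposition \ref{prop:two}(2) excludes type $V$.

For the degrees $15$ and $21$, the parameter in \eqref{eq:maps} is $t=-2$ and $t=-18$. Neither is a cube, so $\Gamma_3(E)=B_3$ throughout the class. For degree $15$, the curve \texttt{50b1} has a rational point of order $5$. So this curve and its quotient by that point give $m=2$ and $m=4$ in Lemma \ref{lem:reduce}. For degree $21$ there is a twist of conductor $162$, which is wildly ramified at $3$. So inertia at $3$ has an element acting on $E[7]$ with order $3$ and determinant $1$. Its diagonal entries are $2$ and $4$, and Theorem \ref{thm:images}(3) gives $\Gamma_7(E)=B_7$.

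By Theorem \ref{thm:images}(4) and Lemma \ref{lem:reduce}, these curves give exactly the seventh row of Table \ref{tab:main} and the entries with $\Theta$, $B_{11}$, $B_{17}$, $B_{17}(8)$, $B_{37}$ and $B_{37}(12)$. In the remaining cases $E$ has an $\ell$-isogeny for just one odd prime $\ell$.

\subsubsection{The case when $\ell=13$}
There is no $26$-isogeny, so $E$ has type $U$ by Lemma \ref{lem:disc}.

\subsubsection{The case when $\ell=7$}\label{sec:seven}
There is no rational point of order $2$, since $E$ has no CM. By Lemma \ref{lem:reduce}, it suffices to show that $\Gamma_7(E)$ is neither $B_7(2)$ nor $B_7'$ when the type is $V$ or $W$.

Apply Proposition \ref{prop:two} with $G=S_3$. By Theorem \ref{thm:dlns}, type $V$ occurs, and it occurs exactly in the isogeny classes containing $j=351/4$. Since $v_{13}(351/4)=1$, inertia at $13$ has an element acting with order $3$ and determinant $1$. As before, $\Gamma_7(E)=B_7$.

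In type $W$, Lemma \ref{lem:frob} excludes $B_7'$. If $\Gamma_7(E)=B_7(2)$, then a quadratic twist of $E$ has a rational point of order $7$. Its Tate normal form has discriminant $x^7(x-1)^7g_8(x)$, which is not a square by Lemma \ref{lem:square}.

\subsubsection{The case when $\ell=5$}
By Lemma \ref{lem:disc}, either $E$ has type $U$ or it has a rational point of order $2$. In the latter case $(s,r)=(1,0)$, because there is no $50$-isogeny, and the $2$-primary part is $[2,2]$.

\subsubsection{The case when $\ell=3$}
If $\Gamma_3(E)=B_3$, then Proposition \ref{prop:two} puts us in the second row.

Suppose that $\Gamma_3(E)$ is $\Sigma$ or $\Sigma\ang k$. Then $E$ gives a unique rational point $t$ of $X_0(3)$, and $t$ is a cube. A rational point of order $2$ would force $t=\pm27$ by Lemma \ref{lem:cube}. Then $j\in\{0,54000\}$ and $E$ would have CM. For $G=S_3$, Proposition \ref{prop:formula} gives a point of order $9$, so Theorem \ref{thm:dlns} excludes type $V$. In type $W$, Lemma \ref{lem:frob} excludes $\Sigma\ang3$. Since $j-1728=(t^2+18t-27)^2/t$, the parameter $u$ is then a square. So \eqref{eq:maps} and Lemma \ref{lem:square} exclude $\Sigma\ang5$, and by isogeny also $\Sigma\ang1$.

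In all other cases we may assume after an isogeny that $(s,r)=(2,0)$. Then $E$ gives a unique rational point $h$ of $X_0(9)$. By Lemma \ref{lem:disc}, either $E$ has type $U$ or it has a rational point of order $2$. In the latter case the $2$-primary part is $[2,2]$, we have $h=\phi_3(w)$, and we must show that $\Gamma_3(E)=B_3^{2,0}$.

Lemma \ref{lem:cube} excludes $\Sigma^{2,0}$. On $B_3^{2,0}\ang5$ we have $a\equiv\pm1\pmod9$, so a twist of $E$ would have a rational point of order $18$, contrary to Theorem \ref{thm:mazur}. By isogeny this also excludes $B_3^{2,0}\ang1$. Finally, $x=h+3=(w+2)^2-2/(w+2)$ always has $v_2(x)\le0$. So $j=x^3(x^3-24)^3/(x^3-27)$ has $v_2(j)<0$, and Lemma \ref{lem:frob} excludes $B_3^{2,0}\ang3$.

\section{Realizing each possible torsion structure}\label{sec:realize}

To finish the proof of Theorem \ref{thm:main}(1), we realize the entries that were not already obtained in Sections \ref{sec:CM}, \ref{sec:sporadic} and \ref{sec:seven}.

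Let $H=\prod H_\ell\subseteq\GL_2(\widehat\Z)$ be an open subgroup with $-1\in H$, surjective determinant, and modular curve $\PP^1_\Q$. By Hilbert's irreducibility theorem, for every $n$ there are infinitely many $j$-invariants whose mod $n$ image, together with $-1$, generates $H\bmod n$. Each $H_\ell$ has open Frattini subgroup. So there are infinitely many $j$-invariants of curves without CM such that $\Gamma_\ell(E)=H_\ell$ for all $\ell\le37$. Call these curves \emph{generic} for $H$. By Theorem \ref{thm:isog} and Proposition \ref{prop:irred}, only odd primes with $H_\ell\ne\GL_2(\Z_\ell)$ contribute to their odd torsion. Below, every unspecified $H_\ell$ is $\GL_2(\Z_\ell)$.

The remaining entries with $2$-primary part $U$ come from the $j$-line and the modular curves of Theorem \ref{thm:images}(1)--(3). For $W$, let $H_2$ be the preimage of $C_3\subset\GL_2(\F_2)$. On $X_0(3)$ and $X_0(7)$, the function $j-1728$ is a square times the standard coordinate $t$. So the four curves needed are rational. They are given by $j=1728+w^2$, by $t=w^2$ for $B_3$ and $B_7$, and by $t=w^6$ for $\Sigma$.

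For the other $2$-primary parts take $H_2=B_2^{s,r}$ with $n=s+r\le4$. When $(s,r)=(4,0)$ or $(3,1)$, impose also $a\equiv\pm1\pmod8$. The group contains $\iota$, $\mat1{2^r}01$ and $\mat10{2^s}1$. If it acts on $M$ through an abelian group, the additive commutators of these three matrices kill $M$. Hence
\[
M\subseteq M(i_1,i_2),\qquad i_1=\min(s+1,n),\quad i_2=\min(r+1,n).
\]
Conversely, $M(i_1,i_2)$ is stable, and every square $g^2=\mat{a^2+bc}{b(a+d)}{c(a+d)}{d^2+bc}$ acts trivially on it. So $T(H_2)=M(i_1,i_2)$:
\[
\begin{array}{c|cccccccc}
(s,r)&(1,0)&(2,0)&(3,0)&(4,0)&(1,1)&(2,1)&(3,1)&(2,2)\\\hline
T(H_2)&[2,2]&[2,4]&[2,8]&[2,16]&[4,4]&[4,8]&[4,16]&[8,8]
\end{array}
\]
Up to isomorphisms induced by isogenies, the modular curves are $X_0(2^n)$ and $X_1(2,8)$. Adding the odd level required by Table \ref{tab:main} gives $X_0(6)$ or $X_0(12)$ for $B_3$, $X_0(18)$ for $B_3^{2,0}$ and $B_3^{1,1}$, $X_0(10)$ for $B_5$, and $X_1(10)$ for $B_5(2)$. All of these are isomorphic to $\PP^1_\Q$. This proves Theorem \ref{thm:main}(1).\qed

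\section{Torsion over the compositum of all fields of prime degree}

\subsection{The case when $F$ has no quadratic subfield}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
Here $N$ is odd, and $C_n\in\cF$ exactly when $n\mid N$. The only roots of unity in $F$ are $\pm1$. So the odd part of $E(F)_\tor$ is cyclic, say of order $n$, and Galois acts on it by a character $\chi$ of order dividing $N$.

Suppose that $E$ has a rational point of order $2$. Then $\Q(E[2^\infty])$ is a pro-$2$ extension, so the $2$-primary part does not grow in $F$. If $\chi=1$, Theorem \ref{thm:mazur} applies. Otherwise $n\in\{7,9\}$ and $3\mid N$, since $E$ has a $2n$-isogeny. The $2$-primary part is then $[2]$, because there are no $4n$-isogenies.

If $E$ has no such point, its $2$-primary part is $[2,2]$ when $E$ has type $W$ and $3\mid N$, and is trivial otherwise. In type $W$ we have $n\in\{1,3,7\}$, by the restrictions in Section \ref{sec:combine}, which do not depend on $G$.

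It remains to consider the groups $[n]$ with $n>9$ odd. Here $\chi\ne1$. The cases $n=15,17$ are impossible, since $(\Z/n\Z)^\times$ is a $2$-group. So is $n=37$, since the order of $\chi$ would be divisible by $4$ by Theorem \ref{thm:images}(4). For $n=11,13,21,25$ the order of $\chi$ must be the odd part of $\varphi(n)$, namely $5,3,3,5$. For $n=19,27,43,67,163$ the curve has CM and $\Gamma_\ell(E)$ contains all scalars. So $\chi$ has order $\varphi(n)/2=9,9,21,33,81$. Hence $\Phi(G)\subseteq\Phi_N$.

Conversely, a generic curve with one of Mazur's torsion structures gains no torsion in $F$, by the description above. The curve \texttt{162b1} has a point of order $21$ over $\Q(\zeta_9)^+$ \cite{Naj}. For the other groups, take the following curves and twist so that the character on the odd isogeny kernel has odd order:
\begin{itemize}
\item generic curves for $B_{13}(6)$, for $B_5^{2,0}(2)$, for $X_0(18)$, and for $B_7$ with type $W$, which give $[13]$, $[25]$, $[18]$ and $[2,14]$;
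\item CM curves with $D=-7$, which give $[14]$, and with $D=-n$ for $n=11,19,27,43,67,163$, which give $[n]$.
\end{itemize}
When the divisibility in Table \ref{tab:cyclic} holds, the torsion contains the stated group. By the first part of the proof it is no larger.
\end{proof}

\subsection{Cyclic groups and groups of prime degree}

\begin{cor}\label{cor:cyclic}
For every $N\ge2$ we have $\Phi(C_N)=\Phi_N$. Also $\Phi(A_4)=\Phi_6\cup\{[4,28]\}$.
\end{cor}
\begin{proof}
We may assume that $N$ is even. Then $U=V=T(\Theta)=0$, and $W$ is $[2,2]$ if $3\mid N$ and $0$ otherwise. In Proposition \ref{prop:formula} we have $\alpha=v_\ell(N)$ and $\delta=0$, and we substitute in Table \ref{tab:main}.

The first two rows and the groups $B_3^{1,1}$, $B_3^{2,0}\ang5$, $B_5(2)$, $B_7(2)$ give the list of Theorem \ref{thm:fujita}. The further groups are as follows.
\begin{itemize}
\item If $3\mid N$, then $B_3^{2,0}$, $R_3^{2,1}$, $B_7$ and $R_7$ give $[2,18]$, $[3,9]$, $[21]$ and $[2,14]$.
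\item The groups $B_5^{1,1}$, $B_5^{2,0}(2)$, $R_3^{3,0}$ give $[5,5]$, $[25]$, $[27]$ when $N$ is divisible by $4$, $5$, $9$, respectively.
\item For $\ell\ge11$, the group $[\ell]$ occurs when $\ell-1$ divides $N$, or when $m\mid N$ for some $B_\ell(m)$ in the table.
\end{itemize}
The other entries repeat these groups, so we obtain Table \ref{tab:cyclic}.

Members of $\cF(A_4)$ have a normal Sylow $2$-subgroup and exponent dividing $6$. So $U$, $V$ and all $T(\Gamma)$ are the same as for $C_6$, while $W=[4,4]$. The only change is the new group $W\oplus T(B_7)=[4,28]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
By Lemma \ref{lem:prime} we may assume that $G=C_p\rtimes C_{N/p}$. The cyclic groups in $\cF$ are those of order dividing $N$. If $N$ is odd, Theorem \ref{thm:main}(2) applies, so let $N$ be even.

Every member of $\cF$ has the form $\F_p^k\rtimes A$, with $A$ abelian of exponent dividing $p-1$ and acting possibly unfaithfully. So $S_3,A_4\notin\cF$, and $\delta=0$ for $\ell\ne p$. Hence all entries of Table \ref{tab:main} are the same as for $C_N$, unless $\ell=p$ and $C_{p-1}\in\cF$, which means $N=p(p-1)$. In that case $\alpha=\delta=1$, and Proposition \ref{prop:formula} gives:
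\begin{itemize}
\item $[p,p]$ for $B_p$, $B_p(m)$ and $B_p'$, and $[p,p^2]$ for $R_p$;
\item $[5,25]$ for $B_5^{2,0}$ and $B_5^{2,0}(2)$, and $[25,25]$ for $B_5^{1,1}$ and $B_5^{1,1}(2)$.
\end{itemize}
Combining these with $U=V=0$, with $T(B_3)=[3]$, and with $W=[2,2]$ when $p=7$ gives the stated lists.

For the last assertion let $G_0=C_p\rtimes C_{p-1}$. Since $\Q(p^\infty)\subseteq\Q(S_p^\infty)$, Lemma \ref{lem:prime} reduces us to showing that $\Q(G_0^\infty)\subseteq\Q(p^\infty)$. Diagonalizing the action of $A$ shows that a member of $\cF(G_0)$ is a subdirect product of transitive subgroups of $G_0$ and of groups $C_m$ with $m\mid p-1$. A field with a group of the first kind is the Galois closure of a field of degree $p$. A $C_m$-extension lies in a $(C_p\rtimes C_m)$-extension, because split embedding problems over $\Q$ with abelian kernel have surjective solutions \cite[\S16.4]{FJ}.
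\end{proof}

\begin{remark}\label{rem:serre}
Let $p>163$ split in all nine imaginary quadratic fields of class number one. Let $G$ be the normalizer of a nonsplit Cartan subgroup of $\GL_2(\F_p)$, in its regular representation. If $p$ divides $\#E(F)_\tor$, then $E[p]\subset E(F)$, so the commutator subgroup of the mod $p$ image has exponent dividing $p+1$. This excludes surjective images. It also excludes CM curves, for which that subgroup has an element of order greater than $2$ dividing $p-1$. Conversely, a nonsurjective mod $p$ image of a curve without CM is conjugate to $G$ \cite{FL}. So $\Phi(G)$ contains a group of order divisible by $p$ exactly when Serre's uniformity question fails at $p$.
\end{remark}

\begin{thebibliography}{DLNS}

\bibitem[BC]{BC} A. Bourdon and P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. 305 (2020).

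\bibitem[BBH]{BBH} R. M. Bryant, R. A. Bryce and B. Hartley, \emph{The formation generated by a finite group}, Bull. Austral. Math. Soc. 2 (1970).

\bibitem[Chi]{Chi} G. Chiloyan, \emph{2-adic Galois images of non-CM isogeny-torsion graphs}, arXiv:2302.06094.

\bibitem[Cho]{Cho} M. Chou, \emph{Torsion of rational elliptic curves over the maximal abelian extension of $\Q$}, Pacific J. Math. 302 (2019).

\bibitem[Cre]{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge, 1997; extended tables in \emph{The L-functions and modular forms database}, www.lmfdb.org.

\bibitem[Dan]{Dan} H. B. Daniels, \emph{Torsion subgroups of rational elliptic curves over the compositum of all $D_4$ extensions of the rational numbers}, J. Algebra 509 (2018); errata, arXiv:2102.12653.

\bibitem[DDH]{DDH} H. B. Daniels, M. Derickx and J. Hatley, \emph{Groups of generalized $G$-type and applications to torsion subgroups of rational elliptic curves over infinite extensions of $\Q$}, arXiv:1803.09614.

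\bibitem[DLNS]{DLNS} H. B. Daniels, \'A. Lozano-Robledo, F. Najman and A. V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. 87 (2018).

\bibitem[FJ]{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Fuj]{Fuj} Y. Fujita, \emph{Torsion subgroups of elliptic curves in elementary abelian $2$-extensions of $\Q$}, J. Number Theory 114 (2005).

\bibitem[FL]{FL} L. Furio and D. Lombardo, \emph{Serre's uniformity question and proper subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.

\bibitem[GNT]{GNT} E. Gonz\'alez-Jim\'enez, F. Najman and J. M. Tornero, \emph{Torsion of rational elliptic curves over cubic fields}, arXiv:1411.3467.

\bibitem[Gre]{Gre} R. Greenberg, \emph{The image of Galois representations attached to elliptic curves with an isogeny}, Amer. J. Math. 134 (2012).

\bibitem[GRSS]{GRSS} R. Greenberg, K. Rubin, A. Silverberg and M. Stoll, \emph{On elliptic curves with an isogeny of degree $7$}, Amer. J. Math. 136 (2014).

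\bibitem[LL]{LL} M. Laska and M. Lorenz, \emph{Rational points on elliptic curves over $\Q$ in elementary abelian $2$-extensions of $\Q$}, J. Reine Angew. Math. 355 (1985).

\bibitem[LR]{LR} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. 357 (2013).

\bibitem[Maz]{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem[McW]{McW} C. McWhorter, \emph{Torsion subgroups of rational elliptic curves over odd degree Galois fields}, Ph.D. thesis, Syracuse University, 2021.

\bibitem[Mor]{Mor} J. S. Morrow, \emph{Composite images of Galois for elliptic curves over $\Q$ and entanglement fields}, arXiv:1707.04646.

\bibitem[Naj]{Naj} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. 23 (2016).

\bibitem[Rak]{Rak} Rakvi, \emph{On possibilities of 3-adic Galois images associated to isogeny-torsion graphs}, arXiv:2307.04074.

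\bibitem[RSZB]{RSZB} J. Rouse, A. V. Sutherland and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma 10 (2022); numbering as in arXiv:2106.11141.

\bibitem[Sch]{Sch} E. F. Schaefer, \emph{2-descent on the Jacobians of hyperelliptic curves}, J. Number Theory 51 (1995).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Sut]{Sut} A. V. Sutherland, \emph{A local-global principle for rational isogenies of prime degree}, J. Th\'eor. Nombres Bordeaux 24 (2012).

\bibitem[SZ]{SZ} A. V. Sutherland and D. Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory 11 (2017).

\bibitem[Zyw]{Zyw} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

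\end{thebibliography}

\end{document}
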